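\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tl}{\triangleleft}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PL}{\mathrm{PreLie}}
\newcommand{\CPL}{\mathrm{ComPreLie}}
\newcommand{\FMan}{\mathrm{FMan}}

\begin{document}

\title{Enveloping algebras and the embedding of $\mathrm{FMan}$ in $\mathrm{ComPreLie}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The commutator and the commutative product of a Com-PreLie algebra satisfy the
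identities of $F$-manifold algebras. Dotsenko conjectured, and Laubie proved by
operadic twisting, that the resulting morphism of operads
$\mathrm{FMan}\to\mathrm{ComPreLie}$ is injective. We give a short proof, valid
over any field, whose only external input is the Poincar\'e--Birkhoff--Witt
theorem. We let the enveloping algebra of a free $F$-manifold algebra act on
forests of rooted hypertrees, and argue by induction on the degree. The formula
$\dim\mathrm{FMan}(n)=n^{n-1}$, on which the earlier proof depends, is recovered
as a consequence.
\end{abstract}

\maketitle

\section*{Introduction}

An $F$-manifold algebra carries a commutative product and a Lie bracket, tied
together by a weak form of the Leibniz rule due to Hertling and Manin~\cite{HM}.
Dotsenko~\cite{Dot} identified the corresponding operad $\FMan$ with an
associated graded operad of $\PL$, which gives $\dim\FMan(n)=n^{n-1}$. He also
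observed that the Com-PreLie algebras of Mansuy~\cite{Man} and Foissy~\cite{Foi}
are $F$-manifold algebras, and conjectured that this makes $\FMan$ a suboperad of
$\CPL$. Laubie~\cite{Lau} settled the conjecture, working in characteristic zero,
and his proof is the only one we know of. It establishes the Koszul property of
two operads by Gr\"obner bases, builds a differential graded operad of reduced
Greg hypertrees, and computes its cohomology by a spectral sequence, starting from
the cohomology of the operadic twisting of $\PL$~\cite{DK}. It ends by comparing
an Euler characteristic with Dotsenko's dimension formula. The purpose of this
note is to prove Laubie's theorem with none of these tools:

\begin{thm*}[Cor.~\ref{crl:main}]
Over any field, $\FMan\to\CPL$ is an embedding of operads.
\end{thm*}

We map the free $F$-manifold algebra $F$ to a Com-PreLie algebra $A$ of forests.
For its commutative product, $A$ is a polynomial algebra, so it suffices to show
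that $F/F^2\to A/A^2$ is injective. The Hertling--Manin identity makes $F^2$ a Lie
subalgebra of $F$, and membership in a Lie subalgebra can be tested in the
enveloping algebra. There, we can strip the first factor off a product. This
lowers the degree and allows an induction. The same argument yields the dimension
formula of~\cite{Dot}:

\begin{thm*}[Cor.~\ref{crl:dim}]
Free $F$-manifold algebras on finite sets are free as commutative algebras, and
$\dim\FMan(n)=n^{n-1}$.
\end{thm*}

The ingredients that we combine are known. The algebra $A$ is Foissy's algebra of
partitioned trees~\cite{Foi}, described with hypertrees in~\cite{Lau}.
Lemma~\ref{lem:indep} adapts to $A$ the fact that a free pre-Lie algebra is a free
module over its enveloping algebra, see~\cite{AG} and~\cite[Section~3]{CL}.
Lemma~\ref{lem:action} is the usual affine representation attached to a pre-Lie
product, see~\cite{Bur}. Stripping off the first factor is the idea behind Fox
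derivatives in free Lie algebras~\cite{Reu,Umi}. Finally, reading the
Hertling--Manin identity only as a way to express a bracket of two products by
products is the idea behind the upper bound in~\cite{Dot}.

\medskip
\paragraph*{\textbf{Organization of the paper}}
Section~\ref{sec:alg} contains the definitions and a standard consequence of the
Poincar\'e--Birkhoff--Witt theorem. In Section~\ref{sec:forests}, we construct $A$
and show that iterated graftings on a single vertex are linearly independent. In
Section~\ref{sec:emb}, we carry out the induction and deduce the two theorems
above.

\section{$F$-manifold algebras and enveloping algebras}\label{sec:alg}

We work over an arbitrary field $\K$. Commutative algebras are associative and
need not have a unit. For such an algebra $B$, we write $B^2$ for the span of the
products $ab$ with $a,b\in B$.

\begin{dfn}
An \emph{$F$-manifold algebra} is a commutative algebra $B$ with a Lie bracket such
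that $P_a(b,c)=[a,bc]-[a,b]c-b[a,c]$ satisfies the \emph{Hertling--Manin identity}
\begin{equation}\label{eq:HM}
P_{ab}(c,d)=aP_b(c,d)+bP_a(c,d).
\end{equation}
\end{dfn}

Every term of~\eqref{eq:HM} other than $[ab,cd]$ is a product. Hence
\begin{equation}\label{eq:sub}
[B^2,B^2]\subseteq B^2 .
\end{equation}

\begin{dfn}
A \emph{Com-PreLie algebra} is a commutative algebra with a bilinear operation
$\tl$ such that
\begin{align}
(a\tl b)\tl c-a\tl(b\tl c)&=(a\tl c)\tl b-a\tl(c\tl b),\label{eq:PL}\\
(ab)\tl c&=(a\tl c)b+a(b\tl c).\label{eq:der}
\end{align}
\end{dfn}

In a Com-PreLie algebra, $[a,b]=a\tl b-b\tl a$ is a Lie bracket by~\eqref{eq:PL},
and \eqref{eq:der} gives
\[
P_a(b,c)=a\tl(bc)-(a\tl b)c-b(a\tl c).
\]
As a function of $a$, each term on the right is a derivation of the commutative
product, so \eqref{eq:HM} holds. This defines the morphism of operads
$\FMan\to\CPL$ of~\cite{Dot}. Here $\FMan(n)$ and $\CPL(n)$ are the multilinear
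parts of the respective free algebras on $n$ generators.

We denote by $U(\g)$ the enveloping algebra of a Lie algebra $\g$, and by $*$ its
product. The Poincar\'e--Birkhoff--Witt (PBW) theorem \cite[Chapter~I, \S2.7]{Bou}
states that if $(e_i)$ is a totally ordered basis of $\g$, then the \emph{ordered
monomials} $e_{i_1}*\dots*e_{i_k}$, with $k\geq0$ and $i_1\leq\dots\leq i_k$, form a
basis of $U(\g)$. In particular, $\g\subseteq U(\g)$.

\begin{lem}\label{lem:PBW}
Let $\h$ be a Lie subalgebra of $\g$. Choose an ordered basis of $\g$ that begins
with a basis of $\h$. Then the right ideal $\h*U(\g)$ is spanned by the ordered
monomials whose first factor lies in $\h$. In particular,
$\g\cap(\h*U(\g))=\h$.
\end{lem}

\begin{proof}
By the PBW theorem, $U(\g)$ is the sum of the spaces $U(\h)*m$, where $m$ runs over
the ordered monomials with no factor in $\h$. Moreover, $\h*U(\h)$ is the
augmentation ideal of $U(\h)$, which is spanned by the non-empty ordered monomials
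in the basis of $\h$. This proves the first claim. The second follows from the
linear independence of the ordered monomials.
\end{proof}

\section{Hypertrees and iterated graftings}\label{sec:forests}

From now on, we fix a finite set $X$.

\begin{dfn}
A \emph{forest of rooted hypertrees}, or simply a \emph{forest}, is a non-empty
finite disjoint union of rooted trees in which every vertex is decorated by an
element of $X$, and the children of every vertex are partitioned into non-empty
\emph{blocks}. Decorations may be repeated, and forests are taken up to
isomorphism. A \emph{hypertree} is a forest with one root. The \emph{degree} of a
forest is its number of vertices.
\end{dfn}

Let $A$ be the vector space with basis the forests, and let $H\subseteq A$ be the
span of the hypertrees. Under disjoint union, $A$ is the algebra of polynomials
without constant term whose variables are the hypertrees. In particular,
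$A=H\oplus A^2$. We identify $x\in X$ with the single vertex decorated by $x$.

\begin{dfn}
Let $S$ and $T$ be forests. To \emph{graft} $T$ at a vertex $v$ of $S$ is to add the
roots of $T$ to the children of $v$, as one new block. We define $S\tl T$ as the
sum, over all vertices $v$ of $S$, of the forests so obtained.
\end{dfn}

\begin{prp}[\cite{Foi}]
With these two operations, $A$ is a Com-PreLie algebra.
\end{prp}

\begin{proof}
A vertex of a disjoint union of two forests belongs to exactly one of them, which
gives~\eqref{eq:der}. The element $(S\tl T)\tl R-S\tl(T\tl R)$ is the sum, over all
pairs $(v,w)$ of vertices of $S$, of the forests obtained by grafting $T$ at $v$ and
$R$ at $w$. It is symmetric in $T$ and $R$, which gives~\eqref{eq:PL}.
\end{proof}

Foissy also shows that this Com-PreLie algebra is free, but we shall only need the
following lemma.

\begin{lem}\label{lem:indep}
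Let $(b_i)$ be a totally ordered, linearly independent family in $A$. Then the
elements
\[
(\cdots((x\tl b_{i_1})\tl b_{i_2})\cdots)\tl b_{i_k},
\qquad x\in X,\quad k\geq0,\quad i_1\leq\dots\leq i_k,
\]
are linearly independent modulo $A^2$.
\end{lem}

\begin{proof}
These elements lie in $H$, so it is enough to show that they are linearly
independent. Write $x\langle S_1,\dots,S_k\rangle$ for the hypertree obtained by
grafting each of the forests $S_1,\dots,S_k$ at the single vertex $x$. Every
hypertree has this form, uniquely up to the order of the $S_j$. Extending the
notation multilinearly, we thus identify $\K X\otimes\Sym^k(A)$ with the span $H_k$
of the hypertrees whose root has $k$ blocks of children. By definition of $\tl$,
\[
x\langle a_1,\dots,a_k\rangle\tl b
=x\langle a_1,\dots,a_k,b\rangle
+\sum_{j=1}^k x\langle a_1,\dots,a_j\tl b,\dots,a_k\rangle .
\]
By induction on $k$, the element in the statement is therefore equal to
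$x\langle b_{i_1},\dots,b_{i_k}\rangle$ modulo $H_0\oplus\dots\oplus H_{k-1}$. For
fixed $k$, these leading terms are linearly independent in $\K X\otimes\Sym^k(A)$.
Looking at the largest $k$ that occurs in a linear relation concludes the proof.
\end{proof}

\section{The embedding and the dimensions of $\FMan$}\label{sec:emb}

Let $F$ be the free $F$-manifold algebra on $X$, and let $U=U(F)$ be the enveloping
algebra of its underlying Lie algebra. Both are graded, with $X$ in degree $1$. We
write $F_{<n}$, $F_{\leq n}$ and $U_{<n}$ for the sums of the components of the
indicated degrees. Let
\[
\varphi\colon F\to A
\]
be the morphism of $F$-manifold algebras such that $\varphi(x)=x$ for all $x\in X$.

\begin{lem}\label{lem:action}
Let $\one$ be a new symbol. The formulas
\[
\one\cdot f=\varphi(f),\qquad a\cdot f=a\tl\varphi(f)\qquad(f\in F,\ a\in A)
\]
make $\K\one\oplus A$ a right $U$-module, and $\one\cdot(F^2*U)\subseteq A^2$.
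\end{lem}

\begin{proof}
We need $(m\cdot f)\cdot g-(m\cdot g)\cdot f=m\cdot[f,g]$ for $f,g\in F$. For
$m=\one$, this says that $\varphi$ preserves brackets. For $m\in A$, it then follows
from~\eqref{eq:PL}. Finally, $\one\cdot F^2=\varphi(F^2)\subseteq A^2$, and $A^2$ is a
submodule by~\eqref{eq:der}.
\end{proof}

The next proposition is the key step.

\begin{prp}\label{prp:key}
Assume that $\varphi$ is injective on $F_{<n}$. If $f\in F_{\leq n}$ and
$\varphi(f)\in A^2$, then $f\in F^2$.
\end{prp}

\begin{proof}
The Lie subalgebra of $F$ generated by $X\cup F^2$ is closed under both operations,
so it is equal to $F$. Expanding brackets as commutators in $U$, we write $f$ as a
linear combination of non-empty $*$-products of elements of $X\cup F^2$. Sorting
these by their first factor gives
\[
f=\sum_{x\in X}x*u_x+w,\qquad u_x\in U,\quad w\in F^2*U .
\]
After discarding the components of degree greater than $n$, we may assume that
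$u_x\in U_{<n}$. Let both sides act on $\one$. By Lemma~\ref{lem:action},
\begin{equation}\label{eq:fox}
\sum_{x\in X}x\cdot u_x=\varphi(f)-\one\cdot w\in A^2 .
\end{equation}

Choose an ordered homogeneous basis $(e_i)$ of $F$, and expand each $u_x$ in ordered
monomials. Only the $e_i$ of degree less than $n$ occur, and their images
$b_i=\varphi(e_i)$ are linearly independent by assumption. Since
\[
x\cdot(e_{i_1}*\dots*e_{i_k})=(\cdots(x\tl b_{i_1})\cdots)\tl b_{i_k},
\]
Lemma~\ref{lem:indep} and~\eqref{eq:fox} show that every $u_x$ is zero. Hence
$f=w\in F\cap(F^2*U)$. By~\eqref{eq:sub}, $F^2$ is a Lie subalgebra of $F$, so
Lemma~\ref{lem:PBW} gives $f\in F^2$.
\end{proof}

\begin{thm}\label{thm:inj}
The morphism $\varphi\colon F\to A$ is injective.
\end{thm}

\begin{proof}
We have $F_{<1}=0$. Assume that $\varphi$ is injective on $F_{<n}$, and let us prove
that it is injective on $F_{\leq n}$. Let $z_1,\dots,z_r$ be homogeneous elements
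whose classes form a basis of $F_{\leq n}/(F^2\cap F_{\leq n})$. By induction on the
degree, every element of $F_{\leq n}$ can be written $Q(z_1,\dots,z_r)$, with $Q$ a
commutative polynomial without constant term.

Write $\varphi(z_i)\in h_i+A^2$ with $h_i\in H$. By Proposition~\ref{prp:key}, the
$h_i$ are linearly independent. They are linear forms in the variables of the
polynomial algebra $A$, so they are algebraically independent. Let $Q\neq0$, and let
$Q_k$ be its non-zero homogeneous part of lowest degree $k$. The component of
$\varphi(Q(z_1,\dots,z_r))$ on the forests with exactly $k$ roots is
$Q_k(h_1,\dots,h_r)$, which is not zero. Thus $\varphi$ is injective on $F_{\leq n}$.
\end{proof}

\begin{crl}\label{crl:main}
Over any field, $\FMan\to\CPL$ is an embedding of operads.
\end{crl}

\begin{proof}
Since $A$ is a Com-PreLie algebra, $\varphi$ factors through the canonical map from
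$F$ to the free Com-PreLie algebra on $X$. This map is therefore injective. For
$X=\{1,\dots,n\}$, its multilinear part is $\FMan(n)\to\CPL(n)$.
\end{proof}

The main theorem is now proved. We end by deriving the dimensions of $\FMan$ from
the same argument.

\begin{crl}\label{crl:dim}
The algebra $F$ is free as a commutative algebra, and $\dim\FMan(n)=n^{n-1}$.
\end{crl}

\begin{proof}
We refine the grading by counting the occurrences of each element of $X$. Let $Z$ be
a multihomogeneous basis of a complement of $F^2$ in $F$. The proof of
Theorem~\ref{thm:inj} shows that $Z$ generates $F$ as a commutative algebra and is
algebraically independent. So the non-empty commutative monomials in $Z$ form a
basis of $F$. By Lemma~\ref{lem:PBW}, they also index a basis of $U_+/(F^2*U)$, where
$U_+$ is the augmentation ideal of $U$. Now consider the map
\[
\K X\otimes U\to U_+/(F^2*U),\qquad x\otimes u\mapsto x*u .
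\]
It is surjective because $X\cup F^2$ generates $U$. If $\sum_x x*u_x\in F^2*U$, then
$\sum_x x\cdot u_x\in A^2$ by Lemma~\ref{lem:action}, so all the $u_x$ vanish by
Theorem~\ref{thm:inj} and Lemma~\ref{lem:indep}. The map is thus bijective, and the
PBW theorem gives an isomorphism of multigraded vector spaces
\[
F\simeq\K X\otimes\Sym(F).
\]
Taking multilinear parts for all $X$, we find that the Hilbert series
$f_\FMan(t)=\sum_{n\geq1}\dim\FMan(n)\,t^n/n!$ satisfies
$f_\FMan=t\exp(f_\FMan)$. Lagrange inversion gives $\dim\FMan(n)=n^{n-1}$.
\end{proof}

\begin{rmk}
The spaces in this proof are also graded by the number of commutative products. Let
a variable $u$ record this number, and let $\ell(t,u)$ be the Hilbert series of the
multilinear parts of $F/F^2$. The two bases indexed by monomials in $Z$ give
$f_\FMan=(\exp(u\ell)-1)/u$ and $\exp(\ell)-1=t\exp(f_\FMan)$. Hence
\[
(1+uf_\FMan)^{1/u}-1=t\exp(f_\FMan),
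\]
which is the refined formula obtained in~\cite{Lau}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AG}
A.~A. Agrachev and R.~V. Gamkrelidze,
\emph{Chronological algebras and nonstationary vector fields},
J. Soviet Math. \textbf{17} (1981), 1650--1675.

\bibitem{Bou}
N.~Bourbaki,
\emph{Lie groups and Lie algebras, Chapters 1--3},
Springer, 1989.

\bibitem{Bur}
D.~Burde,
\emph{Left-symmetric algebras, or pre-Lie algebras in geometry and physics},
Cent. Eur. J. Math. \textbf{4} (2006), 323--357.

\bibitem{CL}
F.~Chapoton and M.~Livernet,
\emph{Pre-Lie algebras and the rooted trees operad},
Int. Math. Res. Not. (2001), no.~8, 395--408.

\bibitem{Dot}
V.~Dotsenko,
\emph{Algebraic structures of $F$-manifolds via pre-Lie algebras},
Ann. Mat. Pura Appl. \textbf{198} (2019), 517--527; arXiv:1706.07340.

\bibitem{DK}
V.~Dotsenko and A.~Khoroshkin,
\emph{Homotopical rigidity of the pre-Lie operad},
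Proc. Amer. Math. Soc. \textbf{152} (2024).

\bibitem{Foi}
L.~Foissy,
\emph{The Hopf algebra of Fliess operators and its dual pre-Lie algebra},
Comm. Algebra \textbf{43} (2015), 4528--4552; arXiv:1304.1726.

\bibitem{HM}
C.~Hertling and Yu.~Manin,
\emph{Weak Frobenius manifolds},
Int. Math. Res. Not. (1999), no.~6, 277--286.

\bibitem{Lau}
P.~Laubie,
\emph{Hypertrees and embedding of the $\mathrm{FMan}$ operad},
arXiv:2401.17439 (2024).

\bibitem{Man}
A.~Mansuy,
\emph{Preordered forests, packed words and contraction algebras},
J. Algebra \textbf{411} (2014), 259--311.

\bibitem{Reu}
C.~Reutenauer,
\emph{Applications of a noncommutative Jacobian matrix},
J. Pure Appl. Algebra \textbf{77} (1992), 169--181.

\bibitem{Umi}
U.~U. Umirbaev,
\emph{Partial derivatives and endomorphisms of some relatively free Lie algebras},
Sibirsk. Mat. Zh. \textbf{34} (1993), no.~6, 179--188.

\end{thebibliography}

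\end{document}
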